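\documentclass[12pt]{amsart}

\usepackage{fullpage,amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fn}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Counting ultrapowers of metric structures: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Farah, Hart and Sherman on ultrapowers of a separable metric structure, including the count due to Farah and Shelah. Nonprincipal ultrafilters on $\bbN$ produce $2^{2^{\aleph_0}}$ isomorphism classes of ultrapowers if the theory is unstable and the Continuum Hypothesis fails, and a single class otherwise. The proof uses neither forking nor a hierarchy of invariants of linear orders.
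\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the main theorem of Farah, Hart and Sherman \cite[Theorem~5.6]{FHS}, restated below as Theorem~\ref{T.main}. It says that a separable metric structure has only one ultrapower up to isomorphism if its theory is stable or the Continuum Hypothesis (CH) holds, and that it has $2^{\fc}$ of them otherwise, where $\fc=2^{\aleph_0}$. We shall prove the whole statement from textbook facts.

In \cite{FHS} the stable case is treated with Morley sequences and the calculus of forking. In the unstable case a method of Dow \cite{Dow} and Shelah \cite[\S VI.3]{Sh:c} gives two nonisomorphic ultrapowers, while the number $2^{\fc}$ is quoted from Farah and Shelah \cite{FS}. Their paper extends the case of $(\bbN,<)$, settled by Kramer, Shelah, Tent and Thomas \cite{KSTT}, by means of Shelah's nonstructure theory \cite[\S3]{Sh:e}. It defines a recursive hierarchy of invariants of linear orders, modifies these in three ways according to the cofinality of the cardinal concerned, and studies when an element defines an invariant over an elementary submodel. The argument is then adapted to metric structures.

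Two observations remove most of this machinery. The first concerns the stable case. In the absence of the order property, every type over a model is the limit of a sequence of elements, with a bound on the number of exceptional terms that does not depend on the parameters. In an ultrapower the sequence stretches to a family of $\fc$ elements with the same bound. Fewer than $\fc$ parameters cannot disqualify all of these, and saturation follows.

The second is that, in the unstable case, the simplest coding of sets by linear orders is enough. Each coded set is determined by one ordinal and one tuple (Lemma~\ref{L.count}), which settles the matter if $\fc$ is regular. If $\fc$ is singular of cofinality $\nu$, the same lemma shows that the number $\fn$ of ultrapowers satisfies
\[
2^{\fc}\leq \fn\cdot\fc^{\nu}\qquad\text{and}\qquad 2^{\nu}\leq\fn\cdot\fc .
\]
Since $\fc^\nu=2^\nu$, these two crude estimates give $\fn\geq 2^{\fc}$. No higher invariants are needed, and metric structures require no separate treatment.

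Several ingredients are borrowed, although all are proved here. The recursion in Lemma~\ref{L.sequence} comes from the usual proof that stable types are definable by majority vote; for continuous logic see \cite[Lemma~7.4]{BYU}, and see \cite{BY} for types as limits of sequences. Stretching a sequence in an ultrapower is done for Morley sequences in \cite{FHS} and goes back to \cite[\S VI.5]{Sh:c}; see also \cite[\S6]{Keisler}. The tame chains of \S\ref{S.chains} are Shelah's weakly skeleton like sequences, and their existence in ultrapowers is due to \cite[\S4]{FS}. The construction uses independent families and maximal filters, as in \cite{Kunen}, \cite[\S VI.3]{Sh:c} and \cite{KSTT}, together with the indiscernibility of iterated ultralimits \cite[\S6.5]{CK}. The orders $J_\kappa(Y)$ and the club argument of Lemma~\ref{L.code} are Shelah's. So are the ideas of locating a cut by a type over a small set and of arranging blocks of large cofinality along a short order (\cite[\S3]{Sh:e}, \cite[\S\S2--3]{FS}).

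We finish by fixing terminology. Ultrafilters on $\bbN$ are always nonprincipal, and only these are used to form ultrapowers. The reverse of a linear order $I$ is $I^*$, and $L+R$ is $L$ followed by $R$. Initial and final segments are nonempty. From set theory we use elementary facts about clubs, K\"onig's inequality $\cf(\fc)>\aleph_0$, and Solovay's theorem that a stationary subset of a regular uncountable cardinal $\kappa$ splits into $\kappa$ disjoint stationary sets \cite[Theorem~8.10]{Jech}. From continuous logic we use \L o\'s's theorem, compactness and the downward L\"owenheim--Skolem theorem \cite{BYBHU}.

\section{Model-theoretic preliminaries}

This section sets up notation and recalls two classical facts about saturation.

\subsection{Formulas and types}
Throughout, $A$ is a separable metric structure in a separable language, in the sense of \cite{FHS}, and $T$ is its theory. Every variable comes with a domain of quantification, and formulas are bounded and uniformly continuous on domains. Single letters may denote finite tuples, and $D(M)$ is the set of tuples of $M$ lying in a finite product $D$ of domains. Parameters are always taken from the domains of the variables they replace. By separability of the language we fix a countable set $\Phi$ of formulas such that every formula is a uniform limit, on its domains in models of $T$, of members of $\Phi$.

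For a complete type $p$ over $B\subseteq M$ and a tuple $b$ from $B$, we write $\varphi(p,b)$ for the value $\varphi(a,b)$ at a realization $a$ of $p$ in an elementary extension of $M$. The values with $\varphi\in\Phi$ determine $p$. By elementarity, any finitely many of them can be approximated simultaneously by a tuple of $M$. The space $S^D(M)$ of complete types over $M$ in $D$ is metrized by the infimum of the distances between realizations. The theory $T$ is \emph{stable} if there is an infinite cardinal $\lambda$ such that every $S^D(M)$ has density character at most $\lambda$ whenever $M\models T$ has density character $\lambda$.

\subsection{Ultrapowers and saturation}
Every ultrapower $A^{\cU}$ has cardinality at most $\fc$. For $a\in D(A^{\cU})$ we write $(a(n))_n$ for a representing sequence in $D(A)$.

Given sets $W_m\in\cU$, for $m\in\bbN$, define their \emph{diagonal function} by letting $m(n)$ be the largest $m\leq n$ with $n\in W_m$, or $0$ if there is none. Then $m(n)\to\infty$ along $\cU$, and $n\in W_{m(n)}$ for $\cU$-almost all $n$.

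A structure is \emph{$\kappa$-saturated} if it realizes all types over its subsets of cardinality less than~$\kappa$.

\begin{lemma}\label{L.classical}
Every ultrapower of $A$ is $\aleph_1$-saturated. Any two $\fc$-saturated ultrapowers of $A$ are isomorphic.
\end{lemma}

\begin{proof}
Let $p$ be a complete type in $D$ over a countable $B\subseteq A^{\cU}$. List as $\varphi_j(x,b_j)$ the instances of members of $\Phi$ with parameters in $B$. Let $W_m$ be the set of $n$ for which some $a\in D(A)$ satisfies $|\varphi_j(a,b_j(n))-\varphi_j(p,b_j)|<2^{-m}$ for all $j\leq m$. By \L o\'s's theorem $W_m\in\cU$, and witnesses to $n\in W_{m(n)}$ represent a realization of $p$.

Two ultrapowers are elementarily equivalent and have cardinality at most $\fc$. If both are $\fc$-saturated, a back-and-forth construction of length $\fc$ gives an isomorphism.
\end{proof}

\section{Stability and the order property}

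Everything we need about stability will be derived from one lemma on convergent sequences.

\subsection{The order property}

\begin{definition}
Let $\psi(u,v)$ be a formula whose two tuples range over the same domains and which is \emph{antisymmetric}, meaning $\psi(u,v)=-\psi(v,u)$. A \emph{$\psi$-ladder} is a sequence $u_0,\dots,u_n$ with $\psi(u_k,u_l)>1$ whenever $k<l$. We say that $T$ has the \textbf{order property} if, for some such $\psi$, there are arbitrarily long $\psi$-ladders in $A$.
\end{definition}

A ladder of a given length exists exactly when the sentence $\sup_{u_0,\dots,u_n}\min_{k<l}\psi(u_k,u_l)$ has value greater than $1$. Hence $A$ may be replaced in this definition by any model of $T$.

Given a tuple of variables $x$ ranging over $D$, list as $(\varphi_j(x,y_j),\e_j)$, for $j\in\bbN$, all pairs consisting of a member of $\Phi$ in $x$ and further variables, and a positive rational.

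\begin{lemma}\label{L.sequence}
Assume $T$ does not have the order property, $M\models T$ and $p\in S^D(M)$. There are $a_k\in D(M)$, for $k\in\bbN$, and natural numbers $N_j$ such that for every $j$ and every tuple $b$ in $M$ the inequality
\begin{equation}\label{E.bad}
|\varphi_j(a_k,b)-\varphi_j(p,b)|>\e_j
\end{equation}
holds for at most $N_j$ values of $k$.
\end{lemma}

\begin{proof}
Call $b$ \emph{$j$-bad at $k$} if \eqref{E.bad} holds. We choose the $a_k$ recursively. Once $a_k$ is chosen, consider each $j\leq k$ and each $w\subseteq\bbN$ with $\max w=k$. If some tuple in $M$ is $j$-bad at every member of $w$, pick one, call it $b_{j,w}$, and require that
\[
|\varphi_j(a_l,b_{j,w})-\varphi_j(p,b_{j,w})|<\e_j/4\qquad\text{for all }l>k.
\]
Each $a_l$ is subject to finitely many requirements, so it can be found in $D(M)$.

Suppose that some $b$ is $j$-bad at $k_0<\dots<k_n$, where $k_0\geq j$. Then $b_r=b_{j,\{k_0,\dots,k_r\}}$ was defined for every $r\leq n$. With $a=a_{k_n+1}$ we have
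\[
|\varphi_j(a_{k_s},b_r)-\varphi_j(a,b_r)|\quad
\begin{cases}
>3\e_j/4&\text{if }s\leq r,\\
<\e_j/2&\text{if }s>r.
\end{cases}
\]
Put $\eta((x,y,z),(x',y',z'))=|\varphi_j(x,y')-\varphi_j(z,y')|$. The triples $(a_{k_r},b_r,a)$, for $r\leq n$, form a ladder for the formula $(4/\e_j)(\eta(u,v)-\eta(v,u))$. This formula depends only on $j$, and therefore $n$ is bounded in terms of $j$.
\end{proof}

\begin{corollary}\label{C.OP}
The theory $T$ is unstable if and only if it has the order property.
\end{corollary}

\begin{proof}
Without the order property, each $p\in S^D(M)$ is determined by a sequence in $M$, since Lemma~\ref{L.sequence} gives $\varphi(p,b)=\lim_k\varphi(a_k,b)$ for $\varphi\in\Phi$. A model of density character $\fc$ has cardinality $\fc$, so there are at most $\fc^{\aleph_0}=\fc$ types over it. Thus $T$ is stable.

The converse is the usual count of cuts. Let $\psi$ witness the order property, let $\lambda$ be infinite, and let $\mu$ be the least cardinal with $2^\mu>\lambda$. Order $I=\{0,1\}^\mu$ lexicographically. The set $I_0$ of eventually zero sequences has cardinality at most $\lambda$. By compactness some model of $T$ contains tuples $u_i$, for $i\in I$, with $\psi(u_i,u_j)\geq1$ for $i<j$. If $i<j$ then some $k\in I_0$ satisfies $i<k\leq j$, whence $\psi(u_i,u_k)\geq1$ and $\psi(u_j,u_k)\leq0$. Take an elementary submodel of density character $\lambda$ containing the $u_k$ with $k\in I_0$. By uniform continuity of $\psi$, the $2^\mu$ types of the $u_i$ over this submodel are uniformly separated.
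\end{proof}

\subsection{Ultrapowers of stable structures}

\begin{proposition}\label{P.stable}
If $T$ is stable then every ultrapower $M=A^{\cU}$ is $\fc$-saturated.
\end{proposition}

\begin{proof}
Given a type over a set $B\subseteq M$ with $|B|<\fc$, extend it to $p\in S^D(M)$. By Corollary~\ref{C.OP} we may take $a_k$ and $N_j$ as in Lemma~\ref{L.sequence}. Consider the formulas
\[
\sigma_{j,m}(x_0,\dots,x_m)=\sup_y\ \max_{K,K'}\ \min_{k\in K,\ l\in K'}|\varphi_j(x_k,y)-\varphi_j(x_l,y)|,
\]
where $K,K'$ range over the $(N_j+1)$-element subsets of $\{0,\dots,m\}$, and an empty maximum is $0$. For any $b$, both $K$ and $K'$ contain an index at which \eqref{E.bad} fails. Hence $\sigma_{j,m}(a_0,\dots,a_m)\leq2\e_j$, and by \L o\'s's theorem
\[
W_m=\{n:\sigma_{j,m}(a_0(n),\dots,a_m(n))<3\e_j\text{ for all }j\leq m\}\in\cU .
\]
Let $m(n)$ be the diagonal function of these sets. For $t\in[0,1]$ define $c_t\in D(M)$ by
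\[
c_t(n)=a_{\lfloor t\,m(n)\rfloor}(n).
\]

We claim that for every $j$ and $b$ at most $N_j$ values of $t$ satisfy
\begin{equation}\label{E.t}
|\varphi_j(c_t,b)-\varphi_j(p,b)|>4\e_j .
\end{equation}
Otherwise take $N_j+1$ such values of $t$, and $N_j+1$ values of $k$ at which \eqref{E.bad} fails. For all these $t$ and $k$ we have $|\varphi_j(c_t,b)-\varphi_j(a_k,b)|>3\e_j$. For $\cU$-almost all $n$ the same inequalities hold in the $n$-th coordinate, the indices $\lfloor t\,m(n)\rfloor$ are distinct, and $m(n)$ exceeds $j$ and all the chosen $k$. This contradicts $n\in W_{m(n)}$ and proves the claim.

There are fewer than $\fc$ pairs $(j,b)$ with $b$ a tuple from $B$. So for some $t$ the inequality \eqref{E.t} fails for all of them, and this $c_t$ realizes $p\rs B$.
\end{proof}

\section{Chains in ultrapowers}\label{S.chains}

In this section and the next, fix an antisymmetric formula $\psi$ on $D\times D$. For $x,y\in D(M)$ write $x\prec y$, and say that $x$ \emph{precedes} $y$, if $\psi(x,y)>0$. This relation is asymmetric but need not be transitive. When a set appears on one side of $\prec$, the relation is meant to hold for all its members.

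\begin{definition}
A \textbf{chain} in $M$ is a set $C\subseteq D(M)$ linearly ordered by $\prec$. It is \textbf{tame} if for every $x\in D(M)$ there is a countable $S\subseteq C$ such that $\psi(x,\cdot)$ is constant on each convex subset of $C$ disjoint from $S$.
\end{definition}

Convex subsets of tame chains are tame, and isomorphisms carry tame chains to tame chains. We obtain such chains from a statement that does not mention $A$.

\begin{proposition}\label{P.ultrafilter}
For every linear order $I$ with $|I|\leq\fc$ there are an ultrafilter $\cU$ on $\bbN$ and functions $f_i\colon\bbN\to\bbN$, for $i\in I$, with the following properties.
\begin{enumerate}
\item[(i)] If $i<j$ then $\{n:f_i(n)<f_j(n)\leq n\}\in\cU$.
\item[(ii)] For $X\subseteq\bbN^2$ write $X(i)=\{n:(n,f_i(n))\in X\}$. There is a countable $S_X\subseteq I$ such that $\bbN\setminus(X(i)\mathbin{\triangle}X(j))\in\cU$ whenever $i<j$ and $[i,j]\cap S_X=\emptyset$.
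\end{enumerate}
\end{proposition}

\begin{proof}
Choose distinct reals $t_i$, for $i\in I$, enumerate the rational polynomials as $q_n$, and let $f_i(n)=\lfloor|q_n(t_i)|\rfloor$. A \emph{pattern} is a finite partial function $\pi$ from $I$ to $\bbN$. The set
\[
[\pi]=\{n:f_i(n)=\pi(i)\text{ for all }i\in\dom\pi\}
\]
is infinite, as one sees by interpolating the values $\pi(i)+\frac12$ and perturbing the coefficients. By Zorn's lemma, let $\cF$ be maximal among the filters that contain the cofinite sets and whose members meet every $[\pi]$.

Say that $\pi$ \emph{forces} $Z\subseteq\bbN$ if $[\pi]\cap W\subseteq Z$ for some $W\in\cF$, and that $\pi$ \emph{decides} $Z$ if it forces $Z$ or its complement. The sets forced by $\pi$ are infinite, are closed under finite intersections, and are forced by every extension of $\pi$.

Every $\pi$ has an extension deciding a given $Z$. Indeed, if $\pi$ does not force $Z$, then the complement of $[\pi]\setminus Z$ is not in $\cF$. By maximality it cannot be added to $\cF$, which means that some pattern $\rho$ forces $[\pi]\setminus Z$. Then $[\rho]$ meets $[\pi]$, so $\pi\cup\rho$ is a pattern, and it forces $\bbN\setminus Z$.

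For $X\subseteq\bbN^2$ put $X_k=\{n:(n,k)\in X\}$. A countable subset of $I$ carries only countably many patterns. By closing off in $\omega$ steps we therefore obtain a countable $S_X\subseteq I$ such that, for each $k$, every pattern with domain in $S_X$ extends to a pattern with domain in $S_X$ that decides $X_k$.

It remains to show that any finitely many of the sets in (i) and (ii) have infinite intersection. We find one pattern that forces them all. These sets involve a finite set $F\subseteq I$ of indices and a finite family $\cX$ of subsets of $\bbN^2$.

There is a partial function $y$ from $I\setminus F$ to $\bbN$ such that, for all $s\in\bbN^F$, $X\in\cX$ and $k\in\bbN$, some finite part of $(s\cup y)\rs S_X$ decides $X_k$. To build it, treat the countably many triples $(s,X,k)$ in turn. If $y'$ is the finite part built so far, extend $(s\cup y')\rs S_X$ within $S_X$ so as to decide $X_k$, and add the new values to $y'$.

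Let $\chi_X(s,k)$ be $1$ if a finite part of $(s\cup y)\rs S_X$ forces $X_k$, and $0$ if one forces its complement. Exactly one of these happens, and $\chi_X(s,k)$ depends only on $s\rs S_X$ and $k$.

Write $F=\{i_1<\dots<i_r\}$ and fix an ultrafilter $\cV$ on $\bbN$. The iterated limit
\[
\lim_{s(i_1)\to\cV}\cdots\lim_{s(i_r)\to\cV}
\]
is the limit along an ultrafilter $\cW$ on $\bbN^F$, and $\cW$-almost every $s$ is strictly increasing. Suppose $X\in\cX$, $i<j$ are in $F$, and $[i,j]\cap S_X=\emptyset$. The expression $\chi_X(s,s(i))$ involves only the variables indexed by $(F\cap S_X)\cup\{i\}$. Renaming $s(i)$ as $s(j)$ does not change the order of these variables, so it does not change the iterated limit. Hence
\[
\chi_X(s,s(i))=\chi_X(s,s(j))
\]
for $\cW$-almost every $s$. Fix a strictly increasing $s$ satisfying these finitely many equations.

Choose a pattern $\pi$ with $s\subseteq\pi\subseteq s\cup y$ that decides $X_{s(i)}$ for all $X\in\cX$ and $i\in F$. On $[\pi]$ the function $f_i$ equals $s(i)$, and so $X(i)$ agrees there with $X_{s(i)}$. Thus $\pi$ forces the given sets from (ii). It forces those from (i) because $s$ is increasing and $\cF$ contains the cofinite sets.
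\end{proof}

\begin{corollary}\label{C.chains}
If $\psi$ witnesses the order property, then every linear order $I$ with $|I|\leq\fc$ is isomorphic to a tame chain in some ultrapower of $A$.
\end{corollary}

\begin{proof}
Take $\cU$ and $f_i$ as in Proposition~\ref{P.ultrafilter}. For each $n$ choose a $\psi$-ladder $u_0(n),\dots,u_n(n)$ in $A$, and put $u_k(n)=u_n(n)$ for $k>n$. Define $a_i\in D(A^{\cU})$ by $a_i(n)=u_{f_i(n)}(n)$. By (i), $\psi(a_i,a_j)\geq1$ for $i<j$.

Given $x\in D(A^{\cU})$ and a rational $r$, let $X^r=\{(n,k):\psi(x(n),u_k(n))>r\}$. Then
\[
\psi(x,a_i)=\sup\{r:X^r(i)\in\cU\}.
\]
By (ii) this is constant on every convex subset of $I$ disjoint from the countable set $\bigcup_r S_{X^r}$.
\end{proof}

\section{Gaps and nonisomorphic ultrapowers}

We now code sets by linear orders, show that one structure accommodates few of the codes, and deduce the theorem. Fix $M\models T$ of cardinality at most $\fc$. Enumerate $D(M)$ in length $\fc$, with repetitions if necessary, and let $P_\gamma$ consist of the tuples with index less than $\gamma$.

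\subsection{Coding sets}
A decomposition $L+R$ of a chain is a \emph{gap} if $L$ has uncountable cofinality and $R$ has uncountable coinitiality. A countable set cannot approach a gap from either side. Hence for a gap in a tame chain we have:
\begin{itemize}
\item[$(*)$] for every $x\in D(M)$, the function $\psi(x,\cdot)$ is constant on the union of a final segment of $L$ and an initial segment of $R$.
\end{itemize}

For each regular $\kappa$ with $\aleph_2\leq\kappa\leq\fc$, fix disjoint stationary sets $E^\kappa_\xi\subseteq\{\delta<\kappa:\cf(\delta)=\omega_1\}$, for $\xi<\kappa$. For $Y\subseteq\kappa$ define the ordered sum
\[
J_\kappa(Y)=\sum_{\alpha<\kappa}B_\alpha,\qquad
B_\alpha=\begin{cases}
\omega_2^*&\text{if }\alpha\in\bigcup_{\xi\in Y}E^\kappa_\xi,\\
\omega_1^*&\text{otherwise.}
\end{cases}
\]
Its cardinality and its cofinality are both $\kappa$.

\begin{lemma}\label{L.code}
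Let $L\cong J_\kappa(Y)$ and $L'\cong J_\kappa(Y')$ be tame chains in $M$. If every sufficiently large element of either chain precedes a final segment of the other, then $Y=Y'$.
\end{lemma}

\begin{proof}
Denote the blocks by $L_\alpha$ and $L'_\alpha$, and pick $x_\alpha\in L_\alpha$ and $x'_\alpha\in L'_\alpha$. There are $\alpha_0<\kappa$ and $h\colon\kappa\to\kappa$ such that $x_\alpha\prec L'_\beta$ and $x'_\alpha\prec L_\beta$ whenever $\alpha\geq\alpha_0$ and $\beta\geq h(\alpha)$. By symmetry it suffices to rule out the existence of $\xi\in Y\setminus Y'$. Given such a $\xi$, use stationarity to choose $\delta\in E^\kappa_\xi$ above $\alpha_0$ and closed under $h$.

Every $z'\in L'_\delta$ satisfies $x_\alpha\prec z'$ for $\alpha_0\leq\alpha<\delta$. The cut of $L$ just below $L_\delta$ is a gap, and these $x_\alpha$ are cofinal in its left side. By $(*)$, an initial segment of $L_\delta$ precedes $z'$. Since $L_\delta\cong\omega_2^*$ and $|L'_\delta|=\aleph_1$, a single $z\in L_\delta$ precedes all of $L'_\delta$.

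On the other hand, $x'_\alpha\prec z$ for $\alpha_0\leq\alpha<\delta$. Applying $(*)$ to the gap of $L'$ just below $L'_\delta$, we find that an initial segment of $L'_\delta$ precedes $z$. This contradicts asymmetry.
\end{proof}

\subsection{Counting codes}
Let $\cY_\kappa(M)$ be the set of all $Y\subseteq\kappa$ for which there are a gap $L+R$ in a tame chain of $M$ and an ordinal $\gamma<\kappa$ such that $L\cong J_\kappa(Y)$ and $R\cap P_\gamma$ is coinitial in $R$.

\begin{lemma}\label{L.count}
For every regular $\kappa$ with $\aleph_2\leq\kappa\leq\fc$ we have $|\cY_\kappa(M)|\leq\fc$.
\end{lemma}

\begin{proof}
For $Y\in\cY_\kappa(M)$ choose witnesses $L$, $R$ and $\gamma$. Tameness attaches a countable set to each member of $P_\gamma$. The union of these sets has cardinality less than $\kappa$, so it misses a final segment of $L$. Thus there is $c\in L$ such that
\[
\psi(x,b)=\psi(c,b)\qquad\text{for all $b\in P_\gamma$ and all $x\in L$ above $c$.}
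\]

It suffices to show that the pair $(\gamma,c)$ determines $Y$. Suppose that $Y'$, with the gap $L'+R'$, gives the same pair. Since $c\in L'$, it precedes $R'\cap P_\gamma$. Hence so does every $x\in L$ above $c$. As $R'\cap P_\gamma$ is coinitial in $R'$, it follows from $(*)$ that each such $x$ precedes a final segment of $L'$. The same holds with the two chains interchanged, and Lemma~\ref{L.code} gives $Y=Y'$.
\end{proof}

\subsection{The number of ultrapowers}

\begin{theorem}[\cite{FHS}, \cite{FS}]\label{T.main}
Let $A$ be a separable metric structure whose language is separable, and consider its ultrapowers by nonprincipal ultrafilters on $\bbN$.
\begin{enumerate}
\item If $A$ has a stable theory, these ultrapowers are all isomorphic.
\item If $A$ has an unstable theory, the following statements are equivalent:
\begin{enumerate}
\item the ultrapowers fall into fewer than $2^{\fc}$ isomorphism classes;
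\item the ultrapowers are all isomorphic;
\item CH holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{P.stable} and Lemma~\ref{L.classical}. In part (2), Lemma~\ref{L.classical} shows that (c) implies (b), and clearly (b) implies (a).

Assume now that $T$ is unstable and $\fc\geq\aleph_2$. By Corollary~\ref{C.OP} we may take $\psi$ to witness the order property. Let $\fn$ be the number of isomorphism classes of ultrapowers. Choose a representative $M$ of each class, together with an enumeration of $D(M)$. We shall define an order $I(Y)$ of cardinality $\fc$ for every $Y\subseteq\fc$, and say that $M$ \emph{carries} $Y$ if it has a tame chain isomorphic to $I(Y)$. By Corollary~\ref{C.chains}, every $Y$ is carried by some representative. We must show that $\fn\geq2^{\fc}$.

Suppose first that $\fc$ is regular, and let $I(Y)=J_{\fc}(Y)+\omega_1^*$. Any $\aleph_1$ members of $D(M)$ lie in one $P_\gamma$ with $\gamma<\fc$. So every set carried by $M$ belongs to $\cY_{\fc}(M)$. Lemma~\ref{L.count} gives $2^{\fc}\leq\fn\cdot\fc$, and hence $\fn\geq2^{\fc}$.

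Suppose next that $\fc$ is singular. Let $\nu=\cf(\fc)$ and $\theta=\nu^+$, so that $\aleph_2\leq\theta<\fc$. Choose increasing regular cardinals $\kappa_\xi$, for $\xi<\nu$, with $\kappa_0=\theta$ and supremum $\fc$. For $\delta<\theta$ put $\kappa(\delta)=\kappa_\xi$ if $\delta\in E^\theta_\xi$ with $\xi<\nu$, and $\kappa(\delta)=\kappa_0$ otherwise. Let $I(Y)$ be the sum of the blocks
\[
J_{\kappa(\delta)}(Y\cap\kappa(\delta)),\qquad\delta<\theta,
\]
arranged so that blocks with larger indices lie further to the left. We claim that if $M$ carries $Y$, then
\begin{equation}\label{E.tail}
Y\cap\kappa_\xi\in\cY_{\kappa_\xi}(M)\qquad\text{for all sufficiently large }\xi<\nu.
\end{equation}

Pick a point $x_\alpha$ in the $\alpha$-th block of the chain, for each $\alpha<\theta$. Since $\theta$ is regular and greater than $\cf(\fc)$, there is $\gamma<\fc$ such that $G=\{\alpha:x_\alpha\in P_\gamma\}$ is unbounded in $\theta$. For any $\xi$ with $\kappa_\xi>\gamma$, choose a limit point $\delta$ of $G$ in the stationary set $E^\theta_\xi$. Let $L$ be the $\delta$-th block and let $R$ be the union of the blocks with smaller indices. Then $L+R$ is a gap, $L\cong J_{\kappa_\xi}(Y\cap\kappa_\xi)$, and $R\cap P_\gamma$ is coinitial in $R$. This proves \eqref{E.tail}.

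Any tail of the sequence $(Y\cap\kappa_\xi)_{\xi<\nu}$ determines $Y$. By \eqref{E.tail} and Lemma~\ref{L.count}, $M$ therefore carries at most $\fc^\nu=(2^{\aleph_0})^\nu=2^\nu$ sets. Moreover, those that are subsets of $\nu$ belong to $\bigcup_{\xi<\nu}\cY_{\kappa_\xi}(M)$, so there are at most $\fc$ of them. Counting first the subsets of $\fc$ and then the subsets of $\nu$, we obtain
\[
2^{\fc}\leq\fn\cdot2^\nu\qquad\text{and}\qquad2^\nu\leq\fn\cdot\fc .
\]
Thus $2^{\fc}\leq\fn\cdot\fn\cdot\fc=\max(\fn,\fc)$, and again $\fn\geq2^{\fc}$.
\end{proof}

\section{Concluding remarks}

We close with two comments on the scope of the argument.

\subsection{Larger structures}
Separability of $A$ was used only through the inequality $|A^{\cU}|\leq\fc$. The proof therefore applies to every structure of density character at most $\fc$ in a separable language, which is the size allowed in \cite[Theorem~3]{FS}. With the discrete metric it covers classical structures of cardinality at most $\fc$ in a countable language.

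\subsection{Other cardinals}
The invariants of \cite[\S3]{Sh:e} are designed to produce many models in general uncountable cardinalities. The count above does not replace them for that purpose. It depends on the identity $\lambda^{\cf(\lambda)}=2^{\cf(\lambda)}$, which fails for a singular strong limit cardinal $\lambda$ but always holds for $\lambda=\fc$.

\end{document}
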